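\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{prob}{Problem}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\II{\mathcal I}
\def\xx{\mathbf x}
\def\aa{\mathbf a}
\title{The maximum size of multiply union families of integer sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A family $A\subset\N^n$ is called $r$-wise $s$-union if the coordinatewise
maximum of any $r$ of its members has coordinate sum at most $s$.
Frankl, Shinohara, and Tokushige conjectured that a certain union of balls
is always the largest such family. We disprove this conjecture: for $r=2$ it
fails for every $n\geq 5$ and all large $s$. We also show that $r=2$ is the
only exception when $s$ is large. Namely, for all $n>r\geq 3$ and
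$s\geq s_0(n,r)$ the conjectured families are the only optimal ones.
Both results come from the dual of one linear programming problem.
\end{abstract}
\maketitle

\section{Introduction}
We disprove a conjecture of Frankl, Shinohara, and Tokushige on $r$-wise
$s$-union families, and we show that its conclusion is nevertheless true for
every $r\geq 3$ once $s$ is large. We first fix the notation.

Let $\N=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$.
For $\xx\in\R^n$ and $I\subset[n]$ put $\xx(I):=\sum_{i\in I}x_i$ and
$|\xx|:=\xx([n])$. The coordinatewise maximum of vectors is denoted by $\vee$.
A family $A\subset\N^n$ is \emph{$r$-wise $s$-union} if
\[
 |\xx_1\vee\cdots\vee\xx_r|\leq s\quad\text{for all }\xx_1,\ldots,\xx_r\in A.
\]
Let $w_n(r,s)$ be the maximum size of such a family. If $n\leq r$ then a
maximum family is a box, so throughout the paper we assume $n>r\geq 2$. We write
\[
 k:=r-1,\qquad u:=n-r+1,\qquad \nu:=n/r,
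\]
and $\II:=\{I\subset[n]:1\leq|I|\leq u\}$.

Which families should be optimal? For $0$--$1$ sequences, complementation
turns the question into the one on $r$-wise $(n-s)$-intersecting families.
Katona \cite{K} answered it for $r=2$. For general $r$, Frankl conjectured
that one should fix a set of size $s-rd$ and take all sets with at most $d$
elements outside it, see \cite{F91,FW}. The corresponding construction in
$\N^n$ is as follows. For $d\in\N$ and $\aa\in\N^n$ with $|\aa|=s-rd$ let
\[
 K(\aa,d):=\{\xx\in\N^n:\xx(I)\leq\aa(I)+d\text{ for all }I\in\II\}.
\]
This family is $r$-wise $s$-union by Lemma~\ref{lem:poly} below. It is the
union over $0\leq t\leq d/u$ of the balls
$\{\xx\in\N^n:\sum_i(x_i-a_i-t)_+\leq d-ut\}$, because
$\min_{t\geq0}\big(ut+\sum_i(z_i-t)_+\big)$ is the sum of the $u$ largest
numbers among the $(z_i)_+$. We call $\aa$ \emph{balanced} if
$|a_i-a_j|\leq 1$ for all $i,j$.

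\begin{conj}[Frankl--Shinohara--Tokushige \cite{FST}]\label{conj}
If $A\subset\N^n$ is $r$-wise $s$-union, then $|A|\leq\max|K(\aa,d)|$, where
the maximum is over all $d\leq s/r$ and balanced $\aa$ with $|\aa|=s-rd$.
Equality holds only if $A$ is one of these families.
\end{conj}

The case $r=2$ goes back to Frankl and Tokushige \cite{FT}.
Two ranges of the conjecture are known.

\begin{thm}[\cite{FST}]\label{thm:FST}
Conjecture~\ref{conj} is true if $n=r+1$, or if $n$ is sufficiently large
in terms of $r$ and $s$.
\end{thm}

To our knowledge no case with $n\geq r+2$ and $s$ large has been decided.
This is the range we consider. Our first result shows that the conjecture is
false, even asymptotically.

\begin{thm}\label{thm:two}
For every $n\geq5$ there is $\epsilon>0$ such that, for all sufficiently
large $s$,
\[
 w_n(2,s)>(1+\epsilon)\max|K(\aa,d)|,
\]
where the maximum is as in Conjecture~\ref{conj} with $r=2$.
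\end{thm}

\noindent
We also identify the correct limit of $w_n(2,s)/s^n$ as the volume of a
uniquely determined polytope, see Claim~\ref{cl:two}.
The situation changes completely for $r\geq3$. Our main theorem is this.

\begin{thm}\label{thm:main}
Let $n>r\geq3$. There is $s_0=s_0(n,r)$ such that the following holds for all
$s\geq s_0$. If $A\subset\N^n$ is $r$-wise $s$-union and $|A|=w_n(r,s)$, then
$A=K(\aa,d)$ for some $d$ and some balanced $\aa$ with $|\aa|=s-rd$.
\end{thm}

The difference between $r=2$ and $r\geq3$ is caused by the next result, which
needs a few more definitions. A \emph{composition} is a sequence of $r$
positive integers with sum $n$. Its \emph{profile} is the vector in $\R^u$
whose $j$-th entry is the number of terms equal to $j$.
A vector $\tau\in\R^u$ \emph{has mean $\nu$} if $\sum_j(j-\nu)\tau_j=0$.
Every profile has mean $\nu$.
For $\theta>0$ define $\pi=\pi(\theta)\in\R^u$ by
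\begin{equation}\label{def:pi}
 \pi_j:=\binom nj\frac{\theta^{j-1}}{(j-1)!}\quad(1\leq j<u),\qquad
 \pi_u:=\gamma\binom nu\frac{\theta^{u-1}}{(u-1)!},
\end{equation}
where
\begin{equation}\label{def:gamma}
 \gamma:=\sum_{i=0}^k\binom ki\Big(\frac\theta u\Big)^i
 \frac{i!\,(u-1)!}{(u-1+i)!}\geq1.
\end{equation}

\begin{thm}\label{thm:dual}
Let $n>r\geq3$, and suppose that $\pi(\theta)$ has mean $\nu$. Then
$\pi(\theta)$ is a linear combination of the profiles of all compositions
in which every coefficient is positive.
\end{thm}

Our use of duality follows Tokushige \cite{T}. He bounded the
measure of non-trivial $3$-wise intersecting families by attaching a variable
to each subset of a small set, relaxing what is non-linear to a linear
programming (LP) problem, and exhibiting a dual solution that depends on the
parameter. Our variables are the numbers $\max_{\xx\in A}\xx(I)$, for which
the union condition is a system of linear inequalities. The objective
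function is essentially a volume, and we linearize it at the candidate by
Minkowski's inequality. The coefficients that appear are given by
\eqref{def:pi}. For $r=2$ and $n\geq5$ no dual solution certifies the
candidate, and this leads to Theorem~\ref{thm:two}. For $r\geq3$,
Theorem~\ref{thm:dual} provides a certificate, and its positivity is what
turns the asymptotic bound into an exact one.

Non-negative combinations of profiles are known in probability as completely
mixable distributions. Wang and Wang \cite{WW} studied them for monotone
densities. Discrete versions were proved by Norin \cite{N} and Pebody \cite{P}
for three summands; see Lov\'asz and Sauermann \cite{LS} for more summands.
Our Lemma~\ref{lem:mono} is a version of these results. The vector $\pi$ is
in general not monotone, so a further argument is needed.

Section~2 collects the tools. In Section~3 we prove Theorem~\ref{thm:two},
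and derive Theorem~\ref{thm:main} from Theorem~\ref{thm:dual}.
Section~4 contains the proof of Theorem~\ref{thm:dual}.
The last section lists what remains open.

\section{Preliminaries}
\subsection{Union families and polytopes}
By a \emph{partition} we mean a partition of $[n]$ into $r$ non-empty sets.
Its parts lie in $\II$, and every member of $\II$ is a part of some partition.
For $\rho:\II\to\R_{\geq0}$ and a partition $\Pi$ let
$\rho(\Pi):=\sum_{I\in\Pi}\rho(I)$, and let
\[
 P(\rho):=\{\xx\in\R_{\geq0}^n:\xx(I)\leq\rho(I)\text{ for all }I\in\II\}.
\]
We say that $\rho$ is \emph{$s$-feasible} if $\rho(\Pi)\leq s$ for all $\Pi$.

\begin{lemma}\label{lem:poly}
If $\rho$ is $s$-feasible, then $P(\rho)\cap\N^n$ is $r$-wise $s$-union.
Conversely, if $A\neq\emptyset$ is $r$-wise $s$-union, then
$\rho_A(I):=\max_{\xx\in A}\xx(I)$ is $s$-feasible and $A\subset P(\rho_A)$.
\end{lemma}

\begin{proof}
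Given $\xx_1,\ldots,\xx_r\in P(\rho)$, assign each coordinate to a vector that
is largest there. Refine the resulting classes to a partition $\Pi$. Then
$|\xx_1\vee\cdots\vee\xx_r|\leq\rho(\Pi)\leq s$. For the converse let
$\Pi=\{I_1,\ldots,I_r\}$ and choose $\xx_i\in A$ with
$\xx_i(I_i)=\rho_A(I_i)$. Then
$\rho_A(\Pi)\leq|\xx_1\vee\cdots\vee\xx_r|\leq s$.
\end{proof}

\begin{lemma}\label{lem:affine}
Let $r\geq3$, and suppose that $\rho:\II\to\R$ satisfies $\rho(\Pi)=s$ for all
$\Pi$. Then $\rho(I)=\aa(I)+d$ for some $\aa\in\R^n$ and $d\in\R$ with
$|\aa|+rd=s$. Here $\aa$ and $d$ are fixed integral linear combinations of the
values of $\rho$.
\end{lemma}

\begin{proof}
For $i\in I\in\II$ with $|I|\geq2$ put
$\delta(I,i):=\rho(I)-\rho(I\setminus\{i\})$. Let $j\notin I$. At least
$r-2\geq1$ elements lie outside $I\cup\{j\}$, so there is a partition with
parts $I$ and $\{j\}$. Moving $i$ from the first part to the second gives
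$\delta(I,i)=\delta(\{i,j\},i)$. Taking $|I|=2$ we see that the right side
does not depend on $j$; call it $a_i$. Thus $\rho(I)-\aa(I)$ does not change
when an element is deleted from $I$. Since $\II$ contains all pairs, this
difference is a constant $d$.
\end{proof}

\begin{lemma}\label{lem:balanced}
If $\aa\in\N^n$ is not balanced, then there is $\aa'\in\N^n$ with
$|\aa'|=|\aa|$ and $|K(\aa',d)|>|K(\aa,d)|$.
\end{lemma}

\begin{proof}
Membership of $\xx$ in $K(\aa,d)$ depends only on the numbers $x_i-a_i$ with
$i\in J:=\{i:x_i>a_i\}$. Hence
$|K(\aa,d)|=\sum_{J\subset[n]}T_{|J|}\prod_{i\notin J}(a_i+1)$, where
$T_j\geq0$ is independent of $\aa$ and $T_0=1$. If $a_i\geq a_j+2$, move one
unit from $a_i$ to $a_j$. No elementary symmetric polynomial in
$a_1+1,\ldots,a_n+1$ decreases, and their product increases.
\end{proof}

\subsection{Volumes}
Let $v(\rho)$ be the volume of $P(\rho)$; it is continuous in $\rho$.
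Let $V_I(\rho)$ be the $(n-1)$-dimensional volume of the face
$\{\xx\in P(\rho):\xx(I)=\rho(I)\}$, measured after deleting one coordinate
belonging to $I$. The following facts are standard. For (1) and (2) see
\cite[Chapters 5 and 7]{S}. Item (2) is Minkowski's first inequality; the
coordinate facets do not contribute because they pass through the origin.

\begin{fact}\label{fact}
\begin{enumerate}
\item On the set of positive $\rho$, each $V_I$ is continuous,
$\partial v/\partial\rho(I)=V_I$, and $\sum_IV_I(\rho)\rho(I)=nv(\rho)$.
\item If $\rho^*$ and $\rho$ are positive, then
\[
 \sum_{I\in\II}V_I(\rho^*)\rho(I)\geq n\,v(\rho^*)^{1-1/n}v(\rho)^{1/n},
\]
and equality implies that $P(\rho)$ and $P(\rho^*)$ are homothetic.
\item If $\rho=O(s)$, then $P(\rho)$ contains $v(\rho)+O(s^{n-1})$ lattice
points. If moreover $\rho$ is integral, then $V_I(\rho)+O(s^{n-2})$ of them
satisfy $\xx(I)=\rho(I)$.
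\end{enumerate}
\end{fact}

For real $a,d\geq0$ let $\rho_{a,d}(I):=a|I|+d$.

\begin{lemma}\label{lem:facet}
If $a,d>0$ and $|I|=j$, then
$\binom njV_I(\rho_{a,d})=a^{n-1}\pi_j(d/a)$.
\end{lemma}

\begin{proof}
Suppose that $\xx(I)=aj+d$ and $\xx\in P(\rho_{a,d})$. Deleting an element
from $I$ shows that $x_i\geq a$ for $i\in I$; for $j=1$ this is clear.
If $j<u$, adding an element shows that $x_i\leq a$ for $i\notin I$.
If $j=u$, exchanging elements shows that $x_i\leq\min_{l\in I}x_l$ for
$i\notin I$. Conversely, these conditions put a non-negative $\xx$ in
$P(\rho_{a,d})$. Therefore $V_I=a^{n-j}d^{j-1}/(j-1)!$ for $j<u$, and
\[
 V_I=\frac{d^{u-1}}{(u-1)!}\,\mathbb E\Big(a+\frac du B\Big)^k
 \quad\text{for }j=u,
\]
where $B/u$ is the smallest coordinate of a uniform random point of the
standard simplex in $\R^u$. Since $\mathbb P(B>t)=(1-t)^{u-1}$, we have
$\mathbb EB^i=i!\,(u-1)!/(u-1+i)!$, which gives \eqref{def:gamma}.
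\end{proof}

\begin{lemma}\label{lem:interior}
On the segment $\{(a,d):a,d\geq0,\ na+rd=1\}$, every maximum point of
$v(\rho_{a,d})$ has $a,d>0$, and there $\pi(d/a)$ has mean $\nu$.
\end{lemma}

\begin{proof}
At an interior point the derivative in the direction $(-r,n)$ is
$a^{n-1}\sum_j(n-rj)\pi_j(d/a)$. Since $1<\nu<u$, it is positive if $d/a$ is
small and negative if $d/a$ is large.
\end{proof}

\subsection{The linear programming problem}
Fix a positive $\rho^*$ with $\rho^*(\Pi)=1$ for all $\Pi$, and write
$V_I^*:=V_I(\rho^*)$. Our primal problem is
\begin{description}
\item[maximize] $\sum_IV_I^*\rho(I)$,
\item[subject to] $\rho(\Pi)\leq1$ for all $\Pi$, and $\rho\geq0$.
\end{description}
Its dual is
\begin{description}
\item[minimize] $\sum_\Pi\lambda_\Pi$,
\item[subject to] $\sum_{\Pi\ni I}\lambda_\Pi\geq V_I^*$ for all $I$, and
$\lambda\geq0$.
\end{description}
We call a dual feasible solution a \emph{certificate} for $\rho^*$ if
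$\sum_{\Pi\ni I}\lambda_\Pi=V_I^*$ for all $I$. In this case every
$\rho:\II\to\R$ satisfies
\begin{equation}\label{eq:weak}
 \sum_IV_I^*\rho(I)=\sum_\Pi\lambda_\Pi\,\rho(\Pi).
\end{equation}

\begin{lemma}\label{lem:cert}
If $\rho^*$ has a certificate and $\rho$ is $1$-feasible, then
$v(\rho)\leq v(\rho^*)$, with equality only if $P(\rho)=P(\rho^*)$.
\end{lemma}

\begin{proof}
We may assume $v(\rho)>0$, so that $\rho$ is positive. By \eqref{eq:weak},
\[
 \sum_IV_I^*\rho(I)\leq\sum_\Pi\lambda_\Pi=\sum_IV_I^*\rho^*(I)=nv(\rho^*).
\]
Now apply (2) of Fact~\ref{fact}. In the case of equality the two polytopes
are translates. They coincide because every coordinate has minimum $0$ on both.
\end{proof}

\subsection{Tools for the proof of Theorem~\ref{thm:dual}}
A vector $\tau\in\R^u$ is \emph{mixable} if it is a non-negative combination
of profiles. By Farkas' lemma this holds if and only if
$\sum_j\tau_j\varphi(j)\geq0$ for every function $\varphi$ such that
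$\varphi(j_1)+\cdots+\varphi(j_r)\geq0$ for all compositions
$(j_1,\ldots,j_r)$.

\begin{lemma}\label{lem:unif}
Let $\ell_1,\ldots,\ell_r,D\in\N$ satisfy $\sum_i\ell_i=2D$ and
$\ell_i\leq D$ for all $i$. Then there are random variables $U_i$, uniform on
$\{0,\ldots,\ell_i\}$, such that $\sum_iU_i=D$.
\end{lemma}

\begin{proof}
This is a well-known consequence of the Clebsch--Gordan rule. By that rule,
the tensor product of the irreducible unitary representations of
$\mathrm{SU}(2)$ of dimensions $\ell_1+1,\ldots,\ell_r+1$ contains an
invariant unit vector. Expand it in the product of orthonormal weight bases,
and use the squared moduli of the coefficients as the law of
$(U_1,\ldots,U_r)$. The vector has weight zero, so $\sum_iU_i=D$. Each partial
trace of the projection onto the vector is a scalar by Schur's lemma, so each
$U_i$ is uniform.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $1\leq l\leq h\leq u$ and $h+kl\leq n\leq l+kh$. If $\tau\geq0$ has mean
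$\nu$, vanishes outside $[l,h]$, and is monotone on $[l,h]$, then $\tau$ is
mixable.
\end{lemma}

\begin{proof}
Let $\varphi$ be as in Farkas' lemma, and assume $\sum_j\tau_j=1$.
If $\tau$ is non-increasing, use the variable $t=j-l$ and put $N=n-rl$.
Otherwise use $t=h-j$ and put $N=rh-n$. In both cases $H:=h-l\leq N$, and
$\tau$ becomes a non-increasing distribution on $\{0,\ldots,H\}$ with
expectation $N/r$. Moreover $\sum_i\varphi(t_i)\geq0$ whenever
$0\leq t_i\leq H$ and $\sum_it_i=N$.

For $0\leq m\leq H$ let $\Phi(m)$ be the average of $\varphi$ on
$\{0,\ldots,m\}$. Adding a multiple of $t-N/r$ to $\varphi$ changes neither
the hypothesis nor the conclusion. So we may assume that the lower convex
envelope of $\Phi$ has a horizontal supporting line at $2N/r$. Then $\Phi$
takes its minimum value $\mu$ at integers $m'\leq 2N/r\leq m''$.
As $\tau$ is a mixture of uniform distributions on initial intervals, it is
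enough to show that $\mu\geq0$. By minimality, $\varphi$ has average at most
$\mu$ on every interval whose right end is $m'$ or $m''$.

We have $rm'\leq2N\leq rm''$ and $m''-m'\leq N$. So we can choose
$m_1,\ldots,m_r\in\{m',m''\}$ with $D:=\sum_im_i-N\in[0,N]$. We claim that
$\sum_i\min\{m_i,D\}\geq2D$. If no $m_i$ exceeds $D$, the sum is $N+D$.
If exactly one does, the others add up to $N+D-m_i\geq D$.
If two do, the claim is clear.
Hence there are integers $0\leq\ell_i\leq\min\{m_i,D\}$ with sum $2D$.
Take $U_i$ from Lemma~\ref{lem:unif}. Then $\sum_i(m_i-U_i)=N$, and so
$0\leq\sum_i\mathbb E\varphi(m_i-U_i)\leq r\mu$.
\end{proof}

We now pass to unimodal vectors. Let $\tau$ be a positive vector with mean
$\nu$ which is non-decreasing on $[1,\nu]$ and non-increasing on $(\nu,u]$.
The positive numbers $\nu-j$ with $j\in[u]$ are called \emph{left distances},
and the positive numbers $j-\nu$ are called \emph{right distances}.
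The largest ones are $\nu-1$ and $k(\nu-1)$, respectively. Since $(k+1)\nu$ is
an integer, $k$ times a distance on one side is congruent modulo $1$ to the
distances on the other side. Put
\[
 L(y):=\tau_{\nu-y},\qquad R(z):=\tau_{\nu+z},
\]
where $\tau_j=0$ for $j\notin[u]$. For $t>0$ let $M(t)$ be the sum of the
positive numbers among $t,t-1,t-2,\ldots$. Define measures $\alpha$ on the
left distances and $\beta$ on the right distances by
\[
 \alpha(y):=M(y)\big(L(y)-L(y+1)\big),\qquad
 \beta(z):=M(z)\big(R(z)-R(z+1)\big).
\]
We write $\alpha(\leq y)$, $\alpha(>y)$, and so on, for partial sums.
Summation by parts gives
\begin{equation}\label{eq:abel}
 \alpha(>y)=M(y)L(y+1)+\sum_{y'>y}y'L(y'),
\end{equation}
and similarly for $\beta$. In the same way, the total masses of $\alpha$ and
$\beta$ are $\sum_yyL(y)$ and $\sum_zzR(z)$. They are equal because $\tau$ has
mean $\nu$.

\begin{lemma}\label{lem:unimodal}
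Such a vector $\tau$ is mixable if
\begin{align}
 \beta(\leq z)&\leq\alpha(\leq kz)
 &&\text{for all right distances $z$ with }kz\leq\nu-2,\label{cond:R}\\
 \alpha(\leq y)&\leq\beta(\leq ky)
 &&\text{for all left distances }y\leq\nu-2.\label{cond:L}
\end{align}
\end{lemma}

\begin{proof}
For the remaining $z$ and $y$ the two inequalities also hold, since their
right sides are then the total mass $T$. For $0<t\leq T$ let $y=y(t)$ and
$z=z(t)$ be the least distances with $\alpha(\leq y)\geq t$ and
$\beta(\leq z)\geq t$. Then $z\leq ky$ and $y\leq kz$.
Let $B_t$ be the vector equal to $1/M(y)$ on $[\nu-y,\nu)$, to $1/M(z)$ on
$(\nu,\nu+z]$, and to $0$ outside $[\nu-y,\nu+z]$. If $\nu$ is an integer, give
it the smaller of the two heights at $\nu$. Then $B_t$ has mean $\nu$, and it
is mixable by Lemma~\ref{lem:mono} with $l=\nu-y$ and $h=\nu+z$.

The vector $\int_0^TB_t\,dt$ agrees with $\tau$ at every $j\neq\nu$.
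If $\nu$ is an integer, its entry at $\nu$ is at most $L(1)\leq\tau_\nu$,
and the difference is a multiple of the profile of $(\nu,\ldots,\nu)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:two} and Theorem~\ref{thm:main}}
We prove Theorem~\ref{thm:two} first. Then we prove Theorem~\ref{thm:main},
assuming Theorem~\ref{thm:dual}.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $r=2$, so that $u=n-1$, and write $\bar I:=[n]\setminus I$.
Let $c_n$ be the maximum of $v(\rho)$ over all $1$-feasible $\rho$.
By Lemma~\ref{lem:poly} and (3) of Fact~\ref{fact},
\[
 w_n(2,s)=(c_n+o(1))s^n.
\]

\begin{claim}\label{cl:two}
Let $\rho$ be positive with $\rho(I)+\rho(\bar I)=1$ for all $I\in\II$. Then
$v(\rho)=c_n$ if and only if $V_I(\rho)=V_{\bar I}(\rho)$ for all $I\in\II$.
Exactly one polytope $P(\rho)$ has this property.
\end{claim}

\begin{proof}
If $v(\rho)=c_n$, then moving a small amount between $\rho(I)$ and
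$\rho(\bar I)$ cannot increase $v$, so $V_I=V_{\bar I}$. Conversely, if these
equations hold then $\lambda_{\{I,\bar I\}}:=V_I$ is a certificate, and
Lemma~\ref{lem:cert} gives optimality and uniqueness. For existence, take any
maximizer and increase it until all constraints are tight.
\end{proof}

Let $c_n'$ be the maximum of $v(\rho_{a,d})$ over $a,d\geq0$ with $na+2d=1$.
If $\aa$ is balanced then $|K(\aa,d)|\leq(c_n'+o(1))s^n$, uniformly in $d$.
So it remains to show that $c_n'<c_n$ for $n\geq5$.

Suppose that $v(\rho_{a,d})=c_n$. By Lemma~\ref{lem:interior} we have $a,d>0$.
Put $\theta=d/a$. Claim~\ref{cl:two} and Lemma~\ref{lem:facet} give
$\pi_j=\pi_{n-j}$ for all $j$. The equation $\pi_2=\pi_{n-2}$ reads
\[
 \theta^{n-4}=2\cdot3\cdots(n-3).
\]
Since $i(n-1-i)\geq2(n-3)$ for $2\leq i\leq n-3$, it follows that
$\theta^2\geq2(n-3)>n-2$. But then
\[
 \frac{\pi_{n-1}}{\pi_1}=\frac{\gamma\,\theta^{n-2}}{(n-2)!}
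 =\frac{\gamma\,\theta^2}{n-2}>1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(a^*,d^*)$ be a maximum point from Lemma~\ref{lem:interior}, and let
$\rho^*:=\rho_{a^*,d^*}$. By Theorem~\ref{thm:dual}, the vector
$(a^*)^{n-1}\pi(d^*/a^*)$ is a positive combination of all profiles. Divide the
coefficient of each composition equally among the partitions having those part
sizes, and let $\lambda_\Pi$ be the total received by $\Pi$. By symmetry and
Lemma~\ref{lem:facet}, $\lambda$ is a certificate for $\rho^*$. Moreover
$\lambda_0:=\min_\Pi\lambda_\Pi>0$.

For each $s$ let $A_s$ be a maximum family and put $\rho_s:=\rho_{A_s}$.
This function is integral, and $A_s=P(\rho_s)\cap\N^n$ by
Lemma~\ref{lem:poly}.

\begin{claim}\label{cl:limit}
We have $\rho_s/s\to\rho^*$ as $s\to\infty$.
\end{claim}

\begin{proof}
Let $\rho$ be a limit point of the bounded sequence $\rho_s/s$. It is
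$1$-feasible. Since $|A_s|\geq|P(s\rho^*)\cap\N^n|$, we have
$v(\rho)\geq v(\rho^*)$, and so $P(\rho)=P(\rho^*)$ by Lemma~\ref{lem:cert}.
Each constraint of $P(\rho^*)$ defines a facet, so $\rho\geq\rho^*$. As
$\rho(\Pi)\leq1=\rho^*(\Pi)$ for every $\Pi$, we get $\rho=\rho^*$.
\end{proof}

\begin{claim}\label{cl:tight}
If $s$ is large then $\rho_s(\Pi)=s$ for all $\Pi$.
\end{claim}

\begin{proof}
Suppose that $\sigma:=\max_\Pi(s-\rho_s(\Pi))\geq1$. By Claim~\ref{cl:limit}
we have $\sigma=o(s)$. The linear system ``$\rho(\Pi)=s$ for all $\Pi$'' is
solvable, and its matrix does not depend on $s$. Hence it has a solution within
distance $O(\sigma)$ of $\rho_s$. This solution has the form in
Lemma~\ref{lem:affine}. Round $d$, and then round $\aa$ so as to keep
$|\aa|+rd=s$. We obtain an integral solution $\rho'$ within distance
$O(\sigma)$ of $\rho_s$. It is positive, because $\rho'/s\to\rho^*$.

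Go from $\rho_s$ to $\rho'$ by $O(\sigma)$ steps, each changing one value by
$1$. All intermediate functions are $s\rho^*+o(s)$. By (1) and (3) of
Fact~\ref{fact}, a step at $I$ adds or removes $(V_I^*+o(1))s^{n-1}$ lattice
points. Using \eqref{eq:weak} we get
\begin{align*}
 |P(\rho')\cap\N^n|-|A_s|
 &=s^{n-1}\Big(\sum_IV_I^*\big(\rho'(I)-\rho_s(I)\big)+o(\sigma)\Big)\\
 &\geq s^{n-1}\big(\lambda_0\sigma+o(\sigma)\big)>0.
\end{align*}
Since $\rho'$ is $s$-feasible, this contradicts the maximality of $A_s$.
\end{proof}

By Claim~\ref{cl:tight} and Lemma~\ref{lem:affine} we have
$\rho_s(I)=\aa(I)+d$ with integral $\aa$ and $d$, and $|\aa|=s-rd$.
By Claim~\ref{cl:limit}, $a_i/s\to a^*>0$ and $d/s\to d^*>0$. Thus
$A_s=K(\aa,d)$ for large $s$, and $\aa$ is balanced by
Lemma~\ref{lem:balanced}.
\end{proof}

\section{Proof of Theorem~\ref{thm:dual}}
Let $r\geq3$, so that $k\geq2$, and rescale $\pi$ so that $\sum_j\pi_j=1$.
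Let $\chi$ be the sum of the profiles of all compositions. It suffices to show
that $\pi-\epsilon\chi$ is mixable for some $\epsilon>0$.

If $n\leq r+2$ then every non-negative vector with mean $\nu$ is mixable.
Indeed, the compositions $(2,1,\ldots,1)$ for $n=r+1$, and $(3,1,\ldots,1)$,
$(2,2,1,\ldots,1)$ for $n=r+2$, can be used to match all entries but the first.
The mean then determines the first entry.

So let $n\geq r+3$. Then $u\geq4$ and
\begin{equation}\label{eq:u}
 u-1=r(\nu-1)\geq\nu+1.
\end{equation}
(Use $r\geq3$ if $\nu\geq2$, and $u-1\geq3$ if $\nu<2$.)
We will verify the hypotheses of Lemma~\ref{lem:unimodal} for $\tau=\pi$, with
strict inequalities throughout. Then they also hold for $\pi-\epsilon\chi$
with small $\epsilon$, and the theorem follows.

\subsection{Estimates for $\theta$}
Put $\xi:=k\theta$, so that $\theta(n-\nu)=\xi\nu$. By \eqref{def:pi},
\begin{equation}\label{eq:ratio}
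 \frac{\pi_{j+1}}{\pi_j}=\frac{\theta(n-j)}{j(j+1)}\qquad(1\leq j\leq u-2),
\end{equation}
and for $j=u-1$ the ratio is $\gamma$ times the right side.

\begin{claim}\label{cl:xi}
We have $\nu-\frac23-\frac1{3\nu}\leq\xi\leq\nu-\frac1\nu$.
\end{claim}

\begin{proof}
For $c>0$ put
\[
 \psi_c(j):=\frac{j(j-1)}{j-1+c}-\theta\,\frac{n-j}{j+c}.
\]
By \eqref{eq:ratio} the following sum telescopes:
\begin{equation}\label{eq:tele}
 \sum_{j=1}^u\pi_j\psi_c(j)
 =\pi_u\Big(\frac{u(u-1)}{u-1+c}\Big(1-\frac1\gamma\Big)-\frac\xi{u+c}\Big).
\end{equation}

First take $c=1$. As $\gamma\geq1$, we get
$\nu-1\geq\theta\sum_{j<u}\pi_j\frac{n-j}{j+1}$. The convex function
$\frac{n-j}{j+1}$ lies above its tangent at $\nu$. At $j=u$ this tangent equals
\[
 \frac k{(\nu+1)^2}\big(\nu(\nu+1)-(n+1)(\nu-1)\big),
\]
which is negative by \eqref{eq:u}. Hence
$\nu-1\geq\theta\,k\nu/(\nu+1)$, which is the upper bound.

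Next take $c=2\nu+1$. By \eqref{def:gamma} we have
$\gamma\leq\sum_{i\geq0}(\xi/u^2)^i$, that is,
\begin{equation}\label{eq:gamma}
 1-1/\gamma\leq\xi/u^2.
\end{equation}
Since $(u-1)(u+c)\leq u(u-1+c)$, the right side of \eqref{eq:tele} is at most
$0$. Now
\[
 \psi_c(j)=j-c+\theta+\frac{c(c-1)}{j-1+c}-\frac{\theta(n+c)}{j+c}
\]
is convex for $j\geq1$, because
$\theta(n+c)\leq\nu(5\nu+1)/2\leq c(c-1)$. Jensen's inequality gives
$\psi_c(\nu)\leq0$, which is the lower bound.
\end{proof}

By \eqref{eq:u} we have $\xi<\nu\leq u-2\leq u^2/8$. So $\gamma\leq8/7$ by
\eqref{eq:gamma}. Together with Claim~\ref{cl:xi} this gives
\begin{equation}\label{eq:decay}
 \frac{\pi_{j+1}}{\pi_j}\leq\frac{\nu^2-1}{j(j+1)}\quad(\nu\leq j\leq u-2),
 \qquad
 \frac{\pi_u}{\pi_{u-1}}\leq\frac{12\nu}{7u(u-1)}.
\end{equation}
Thus $\pi$ is strictly decreasing on $(\nu,u]$. If $j+1\leq\nu$ then
$\theta(n-j)>\xi\nu\geq\nu(\nu-1)\geq j(j+1)$, so $\pi$ is strictly increasing
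on $[1,\nu]$.

If $\nu\leq2$ then \eqref{cond:R} and \eqref{cond:L} are vacuous. From now on
let $\nu>2$.

\subsection{Proof of (\ref{cond:R})}
Let $z_0\geq1/r$ be the smallest right distance, and put $c:=(k-1)z_0$. For
every right distance $z$, the number $z+c$ is congruent to the left distances
modulo $1$, and $z+c\leq kz$. Let $\omega(z):=L(z+c)/R(z)$.

\begin{claim}\label{cl:omega}
The function $\omega$ is non-increasing on the right distances.
\end{claim}

\begin{proof}
Let $l=\nu-z-c$ and $h=\nu+z$. If $l\leq1$ then $L(z+c+1)=0$, and there is
nothing to prove. Otherwise $h<u$, and we need
$(\pi_l/\pi_{l-1})(\pi_{h+1}/\pi_h)\geq1$. Put $m=(l+h)/2$ and
$t=(h-l+1)/2\geq1$. By \eqref{eq:ratio} the product is at least
\[
 \theta^2\,\frac{(n-l+1)(n-h)}{l(h+1)\cdot(l-1)h}
 =\frac{(n-m+\frac12)^2-t^2}{(m+\frac12)^2-t^2}\cdot
 \frac{\theta^2}{(m-\frac12)^2-t^2}.
\]
We have $m+\frac12=\nu+\frac{1-c}2\leq\nu+\frac1r$, and so
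$n-m+\frac12\geq k(\nu+\frac1r)$. Hence the first fraction is at least $k^2$.
Also $m-\frac12\leq\nu-\frac23$. So the product is at least
$\xi^2/((\nu-\frac23)^2-1)$, which exceeds $1$ by Claim~\ref{cl:xi}.
\end{proof}

Let $\kappa(z):=M(z+c)/M(z)$. Comparing the two sums term by term gives
$\kappa(z)\geq1+c/z$. Since $\kappa(z+1)$ is a mediant of $\kappa(z)$ and
$1+c/(z+1)$, the function $\kappa$ is decreasing.

Fix a right distance $z$ with $kz\leq\nu-2$, and put
$W:=\kappa(z)\,\omega(z+1)>0$. For $z'\leq z$, Claim~\ref{cl:omega} gives
$L(z'+c)-L(z'+c+1)\geq\omega(z+1)(R(z')-R(z'+1))$. Hence
\[
 \alpha(\leq z+c)\geq W\beta(\leq z).
\]
For $z'>z$ we have $L(z'+c)\leq\omega(z+1)R(z')$ and $z'+c<\kappa(z)z'$.
Hence \eqref{eq:abel} gives
\[
 \alpha(>z+c)<W\beta(>z).
\]
Use the first inequality if $W>1$. If $W\leq1$, use the second one and the
equality of the total masses. In both cases
$\beta(\leq z)<\alpha(\leq z+c)\leq\alpha(\leq kz)$, as required.

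\subsection{Proof of (\ref{cond:L})}
We divide the right distances into \emph{windows} $(ky-k,ky]$, one for each
left distance $y$. Let $\tilde\beta(y)$ be the $\beta$-mass of the window of
$y$. For $y\leq\nu-2$ put $\eta(y):=R(ky+1)/L(y+1)$.

\begin{claim}\label{cl:M}
Let $y$ be a left distance. Then $M(ky)\leq k^2M(y)$. If $y\geq1$, then
$M(ky)\geq\binom{k+1}2M(y)$ and $M(ky-1)\geq\binom k2M(y)$.
\end{claim}

\begin{proof}
Let $\delta$ be the fractional part of $y$; it is $0$ or at least $1/r$.
Since $(k+1)y$ is an integer, we have $2M(t)=t(t+1)+\delta(1-\delta)$ for both
$t=y$ and $t=ky$. This gives the first inequality, and also
\[
 2M(ky)-k(k+1)M(y)=\tfrac{k-1}2\big(ky(y-1)-(k+2)\delta(1-\delta)\big).
\]
For $y\geq1$ this is non-negative, since $y(y-1)\geq\delta(1+\delta)$ and
$k(1+\delta)\geq(k+2)(1-\delta)$ when $\delta\geq1/r$.
Finally $M(ky-1)=M(ky)-ky\geq M(ky)-kM(y)$.
\end{proof}

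\begin{claim}\label{cl:outer}
If $1\leq y\leq\nu-2$, then $\tilde\beta(y)>k^2\eta(y)\alpha(y)$ and
\[
 \frac{R(ky-k+1)}{R(ky+1)}\geq\frac{L(y)}{L(y+1)}.
\]
\end{claim}

\begin{proof}
Let $l=\nu-y\geq2$ and $h=\nu+ky=n-kl\leq u-2$. By \eqref{eq:ratio},
\[
 T_0:=\frac{\pi_h}{\pi_{h+1}}=\frac{h(h+1)}{\xi l},\qquad
 T_1:=\frac{\pi_{h-1}}{\pi_h}=\frac{h(h-1)}{\xi(l+1/k)},
\]
\[
 S:=\frac{\pi_l}{\pi_{l-1}}=\frac{\xi(\nu+(y+1)/k)}{l(l-1)}.
\]
Put $T=\sqrt{T_0T_1}$, so that $1<T\leq T_0$. We show below that
\begin{equation}\label{eq:TS}
 T+1>2\sqrt S.
\end{equation}
This implies $T_0T_1>S$, and the second assertion follows.
For the first one, keep only the two largest distances in the window and use
Claim~\ref{cl:M}:
\begin{align*}
 \frac{\tilde\beta(y)}{k^2M(y)R(ky+1)}
 &\geq\frac{k+1}{2k}(T_0-1)+\frac{k-1}{2k}T_0(T_1-1)\\
 &=\frac{T_0}k+\frac{k-1}k\cdot\frac{T^2+1}2-1
 \geq\frac{(T+1)^2}4-1>S-1.
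\end{align*}
This is the assertion, as $\eta(y)\alpha(y)=M(y)R(ky+1)(S-1)$.

We prove \eqref{eq:TS}, using $\xi\leq(\nu^2-1)/\nu$ and $h\geq\nu+2y$.
First let $l\geq3$. Then
\[
 T\geq\frac{h^2-1}{\xi(l+1/4)}\geq\frac{h^2}{\nu(l+1/4)},\qquad
 \frac{h^2}\nu\geq l+5y+\frac{4y}{l+1}.
\]
Moreover $2\sqrt S\leq(2\nu+(y+1)/2)/(l-0.6)$, by the AM--GM inequality and
$l(l-1)\geq(l-0.6)^2$. So it is enough to check that
\[
 \frac{(5+\frac4{l+1})y-0.25}{l+0.25}>\frac{2.5y+1.7}{l-0.6}.
\]
The ratio of the two sides increases with $y$. For $y=1$ the inequality is
equivalent to $0.55l-3.9+4(l-0.6)/(l+1)>0$, which holds for $l\geq3$.

Next let $l=2$. Then $h\geq3y+2\geq5$ and $\xi\leq(y+1)(y+3)/(y+2)$, so
$h/\xi\geq15/8$. Thus $T\geq\frac{15}8\sqrt{(h^2-1)/5}\geq0.82(3y+2)$, while
$2\sqrt S\leq\sqrt{(y+2)(3y+5)}<1.74y+3.18$. This gives \eqref{eq:TS} for
$y\geq1$.
\end{proof}

\begin{claim}\label{cl:inner}
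If $y<1$ is a left distance, then $\tilde\beta(y)>\alpha(y)$.
\end{claim}

We postpone the proof to the next subsection, and finish the proof of
\eqref{cond:L}. Fix a left distance $y\leq\nu-2$. If $y<1$ we are done by
Claim~\ref{cl:inner}, so let $y\geq1$. By Claim~\ref{cl:outer}, $\eta$ is
non-increasing.

If $k^2\eta(y)\geq1$, then $\tilde\beta(y')>\alpha(y')$ for all $y'\leq y$ by
Claims~\ref{cl:outer} and \ref{cl:inner}. Summing gives
$\beta(\leq ky)>\alpha(\leq y)$.

Suppose that $k^2\eta(y)<1$. For $y'>y$ put $\tilde R(y'):=R(ky'-k+1)$.
Then $\tilde R(y')\leq\eta(y)L(y')$, and Claim~\ref{cl:M} gives
$\tilde\beta(y')\leq k^2M(y')(\tilde R(y')-\tilde R(y'+1))$.
Summing by parts as in \eqref{eq:abel}, we obtain
\[
 \beta(>ky)\leq k^2\Big(M(y)\tilde R(y+1)+\sum_{y'>y}y'\tilde R(y')\Big)
 \leq k^2\eta(y)\,\alpha(>y)<\alpha(>y).
\]
So again $\beta(\leq ky)>\alpha(\leq y)$.

\subsection{Proof of Claim~\ref{cl:inner}}
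Write $n=rf+e$ with $f\geq2$ and $1\leq e\leq k$. Then $y=e/r$, $\nu=f+y$,
and $ky=e-y$. For $-1\leq i\leq e$, formula \eqref{eq:ratio} gives
\[
 q_i:=\frac{\pi_{f+i+1}}{\pi_{f+i}}=\frac{\xi\,(f+(e-i)/k)}{(f+i)(f+i+1)}.
\]
Put $\Delta:=1-1/q_{-1}$. After division by $y\pi_f$, the claim becomes
\begin{equation}\label{eq:inner}
 \Delta<\sum_{i=1}^e\frac{M(i-y)}y\,q_0\cdots q_{i-1}(1-q_i).
\end{equation}
Here $M(i-y)=i(\frac{i+1}2-y)$, and all terms of the sum are positive.
We will use $\xi\geq\nu-\frac56$, which follows from Claim~\ref{cl:xi}.

\subsubsection{Case $e=1$}
The right side of \eqref{eq:inner} is $kq_0(1-q_1)$. From $\xi<f+\frac13$
we get
\[
 \Delta<\frac{7f+1}{(3f+1)(f+1)},\qquad 1-q_1>\frac{8f+6}{3(f+1)(f+2)}.
\]
Also $kq_0=\xi(kf+1)/(f(f+1))$ and $\xi(kf+1)\geq(4f^2-1)/2$. To see the
latter, use $\xi\geq f-\frac12$ if $k=2$, and $\xi\geq f-\frac56$ if $k\geq3$.
So it suffices to have
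\[
 (4f^2-1)(4f+3)(3f+1)\geq3f(f+1)(f+2)(7f+1).
\]
The difference of the two sides is $27f^4-14f^3-51f^2-19f-3$, which is positive
for $f\geq2$.

\subsubsection{Case $e\geq2$ and $f\geq3$}
We have $\xi(f+(e+1)/k)<(f+1)(f+\frac43)$; for $k=2$ use $\xi<f+\frac23$.
Hence
\[
 \Delta<\frac{10f+4}{(f+1)(3f+4)}\leq\frac4{f+3}.
\]
Let $m=\min\{e,3\}$, and put $y_2=\frac23$ and $y_3=1$, so that $y\leq y_m$.
We keep only the first $m$ terms in \eqref{eq:inner}. By \eqref{eq:decay},
\[
 q_i\leq\frac{(f+y_m)^2-1}{(f+i)(f+i+1)}\qquad(1\leq i\leq m).
\]
Since $\xi\geq\nu-\frac79$ and $(e-i)/k\geq y(1-i/m)$, we also have
\[
 q_i\geq p_i(y):=\frac{(f+y-\frac79)(f+y(1-\frac im))}{(f+i)(f+i+1)}
 \qquad(0\leq i<m).
\]
For $1\leq i\leq m$ the function $(\frac{i+1}2-y)\,p_0(y)\cdots p_{i-1}(y)/y$
decreases on $(0,1)$. Indeed its logarithmic derivative is at most
\[
 \frac i{y+2}+\frac23-\frac1y-\frac1{(i+1)/2-y},
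\]
and this is negative. (For $i=3$ treat $y\leq\frac12$ and $y\geq\frac12$
separately.) So we may evaluate these functions at $y=y_m$. The numerical
bounds on the $p_i$ below are checked at $f=3$, and they persist for larger $f$.

If $m=2$, then $p_0\geq0.88$, $p_1\geq0.48$, $1-q_1\geq1.66/(f+3)$, and
$1-q_2\geq3.5/(f+3)$. The right side of \eqref{eq:inner} is at least
\[
 \frac{0.88\,(0.5\cdot1.66+2.5\cdot0.48\cdot3.5)}{f+3}>\frac4{f+3}.
\]
If $m=3$, then $p_0\geq1$, $p_1\geq0.59$, $p_2\geq0.35$, $1-q_2\geq3/(f+3)$,
and $1-q_3\geq3.85/(f+3)$. The right side of \eqref{eq:inner} is at least
\[
 \frac{0.59\,(3+3\cdot0.35\cdot3.85)}{f+3}>\frac4{f+3}.
\]

\subsubsection{Case $e=2$ and $f=2$}
Now \eqref{eq:inner} reads
\[
 2\Delta<(k-1)q_0(1-q_1)+(3k-1)q_0q_1(1-q_2),
\]
where
\[
 \Delta=1-\frac2{\xi(2+3/k)},\quad q_0=\frac{\xi(k+1)}{3k},\quad
 q_1=\frac{\xi(2+1/k)}{12},\quad q_2=\frac\xi{10}.
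\]
If $k=2$ then $\frac{15}8\leq\xi\leq\frac{55}{24}$. So $2\Delta<1.51$, and the
right side is at least $0.93\,(0.52+5\cdot0.39\cdot0.77)>1.8$.

If $k\geq3$ then $\frac76+\frac2{k+1}\leq\xi\leq2.1$. So $2\Delta<1.37$,
$(k-1)q_0\geq1.48$, and $0.19\leq q_1\leq0.41$. The right side is at least
$1.48\,(0.59+3\cdot0.19\cdot0.79)>1.5$.

\subsubsection{Case $e\geq3$ and $f=2$}
Here we compare the complementary masses. We have $\alpha(>y)=(1+2y)\pi_1$,
and $\beta(>ky)\leq\beta(>3-y)$. Since $u=k+2+e\geq8$ and $\nu<3$,
\eqref{eq:decay} gives $\pi_{j+1}\leq\pi_j/5$ for $j\geq6$. Hence
\[
 \beta(>3-y)\leq\Big(10-4y+\sum_{i\geq1}\frac{4+i-y}{5^i}\Big)\pi_6
 \leq(11.32-4.25y)\,\pi_6.
\]
By \eqref{eq:ratio} and the AM--GM inequality,
\[
 \frac{\pi_6}{\pi_1}\leq\frac{(\theta(n-3))^5}{5!\,6!}
 \leq\frac{(\xi\nu)^5}{86400}\leq\frac{(1+y)^5(3+y)^5}{86400}.
\]
The function $(11.32-4.25y)(1+y)^5(3+y)^5/(1+2y)$ increases on $[0,1]$, and at
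$y=1$ it is less than $78000$. Therefore $\beta(>ky)<\alpha(>y)$, which is
equivalent to the claim.

\medskip
This proves Claim~\ref{cl:inner}, and with it Theorem~\ref{thm:dual}. \qed

\section{Concluding remarks}
\subsection{Three or more sequences}
For $r\geq3$, Conjecture~\ref{conj} is now known when $n$ is large compared
with $s$ (Theorem~\ref{thm:FST}) and when $s$ is large compared with $n$
(Theorem~\ref{thm:main}). We have not treated the intermediate range.
Also, Claim~\ref{cl:limit} uses compactness, so our proof gives no explicit
value of $s_0$.

\begin{prob}
Is Conjecture~\ref{conj} true for all $n$ and $s$ when $r\geq3$?
\end{prob}

\subsection{Two sequences}
For $r=2$ a mixable vector must satisfy $\tau_j=\tau_{n-j}$ for all $j$.
For $n=3,4$ this is a single equation, and the ratio $d/a$ can be chosen to
satisfy it. So for these $n$ the families $K(\aa,d)$ are asymptotically
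optimal by Claim~\ref{cl:two}. For $n\geq5$ there are more equations than
parameters, and the optimal polytope is a different one. By uniqueness it is
invariant under permutations of the coordinates, but we have no closed formula
for it.

\begin{prob}
Determine $c_n$ explicitly for $n\geq5$. For a given $n\geq5$, what is the
least $s$ for which Conjecture~\ref{conj} fails with $r=2$?
\end{prob}

\end{document}
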